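\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Descent on elliptic surfaces over local fields and explicit bounds for the Mordell--Weil rank}
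\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the descent bound of Gillibert and Levin for the rank of an elliptic surface, and we estimate the sharpened bound explicitly when the constant field is a local field of residue characteristic at least $5$. Up to a constant factor, a place of bad reduction with ramification index $e$ and residue degree $f$ contributes at most $f/\log 2f$, whereas it contributes $ef$ to the geometric bound. We also extend Brumer's inequality to surfaces with arbitrary reduction, with an optimal main term. Over number fields, this proves Silverman's conjectural rank bound under a weak condition at a single prime. We show that the analogue of his conjecture fails over a local field of characteristic $5$.
\end{abstract}

\section{Introduction}

Our purpose is to extract from descent on elliptic surfaces bounds for the Mordell--Weil rank that can be read off from the places of bad reduction. Consider a field $k$ with $\car(k)\neq 2,3$, a smooth projective geometrically integral $k$-curve $S$ of genus $g(S)$, and an elliptic curve $E$ over $K=k(S)$. We always assume that $E$ is non-constant, meaning that over $\overline{k}(S)$ it does not descend to $\overline{k}$. If $\mathfrak{f}_E$ denotes the conductor, the classical \emph{geometric rank bound} reads
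\begin{equation}\label{eq:geom}
\rk_\Z E(K)\leq 4g(S)-4+\deg(\mathfrak{f}_E).
\end{equation}

Ulmer \cite[\S9]{Ulm} asked for improvements of \eqref{eq:geom} that take the arithmetic of $k$ into account. Gillibert and Levin \cite[Theorem~1.1]{GL} obtained one by $p$-descent. Suppose that $k$ is perfect, that $p\neq\car(k)$, and that the curve $C$ with generic fiber $E[p]\setminus\{0\}$ over $S$ is geometrically integral. They prove that
\begin{equation}\label{eq:GL}
\rk_\Z E(K)\leq \dim_{\F_p}\Pic(C)[p]-\dim_{\F_p}\Pic(C')[p]+\dim_{\F_p}H^0(S,\Phi[p]),
\end{equation}
where $C'=C/\{\pm1\}$ for odd $p$, $C'=S$ for $p=2$, and $\Phi$ is the sheaf of component groups of the N\'eron model $\E$. Baril Boudreau, Gillibert and Levin \cite[Theorem~1.1]{BGL} extended the method to abelian varieties. For elliptic curves their bound is
\begin{equation}\label{eq:BGL}
\rk_\Z E(K)\leq \dim_{\F_p}H^1(S,\E[p])+\dim_{\F_p}H^0(S,\Phi/p\Phi).
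\end{equation}
It needs no hypothesis on $C$, and it is at least as strong as \eqref{eq:GL} by \cite[\S2.1]{GL}.

The size of the groups in \eqref{eq:GL} and \eqref{eq:BGL} is hard to control. The general estimates deduced from \eqref{eq:GL} in \cite[\S1.2]{GL} require $C$ to have good reduction at $3$ or $5$, and they gain a constant factor. Much more is expected. When $k$ is finite, Brumer \cite[Proposition~6.9]{Bru} proved a precise form of
\begin{equation}\label{eq:Sil}
\rk_\Z E(K)\ll_{k,S}\frac{\deg(\mathfrak{f}_E)}{\log\deg(\mathfrak{f}_E)},
\end{equation}
and Silverman \cite[Conjecture~4]{Sil} conjectured that \eqref{eq:Sil} also holds when $k$ is a number field and $E$ is not isotrivial. Brumer's theorem settles this for surfaces with good reduction at a fixed prime. Here we allow the reduction to be arbitrary.

\subsection{$p^\infty$-descent over a local field}

We use the following notation.
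\begin{enumerate}
\item $\Sigma\subset S$ is the set of places of bad reduction, $k_v$ is the residue field of a place $v$, and $n=\sum_{v\in\Sigma}[k_v:k]$. Thus $n\leq\deg(\mathfrak{f}_E)\leq 2n$.
\item $p\neq\car(k)$ is a prime, and $V=T_pE\otimes\Q_p$.
\item $\Sel(V)\subset H^1(K,V)$ is the space of classes that vanish on the inertia group $I_v$ of every closed point $v\in S$, and $s_p(E)=\dim_{\Q_p}\Sel(V)$.
\end{enumerate}

Suppose now that $k$ is a non-archimedean local field, with ring of integers $\cO$, uniformizer $\pi$, and residue field $\F_q$ of characteristic $\ell$. Then $[k_v:k]=e(v)f(v)$, where $e(v)$ is the ramification index and $f(v)$ is the residue degree of $k_v/k$.

We fix a regular projective flat model $\cS$ of $S$ over $\cO$ whose reduced special fiber has strict normal crossings; for $S=\PP^1$ one can take $\PP^1_\cO$. Let $\Gamma$ be the reduced closure of $\Sigma$ in $\cS$. For a closed point $z\in\cS$, let $f(z)$ be its degree over $\F_q$, and let $m_z$ be the multiplicity of $\Gamma$ at $z$. If $n\geq1$, we put
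$$
T=\frac{n^2}{\,n+\sum_z f(z)\,m_z(m_z-1)\,}.
$$
We have $1\leq T\leq n$. Roughly speaking, $T$ is the number of residue classes over which the singular fibers are spread.

Our main result is as follows.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[1)] For any field $k$ of characteristic different from $2$ and $3$, we have
$$
\rk_\Z E(K)\leq s_p(E)\leq 4g(S)-4+\deg(\mathfrak{f}_E),
$$
and $s_p(E)$ does not decrease when $k$ is enlarged. If $k$ is perfect, then $s_p(E)$ is at most the right-hand side of \eqref{eq:BGL}, hence at most that of \eqref{eq:GL} whenever \eqref{eq:GL} applies.
\end{enumerate}
Assume that $k$ is a local field with $\ell\nmid 6p$. Then there are constants $c_0$ and $c$, depending only on $k$ and $\cS$, such that the following hold for every non-constant $E$.
\begin{enumerate}
\item[2)] We have
\begin{equation}\label{eq:A}
s_p(E)\leq c_0+84\sum_{v\in\Sigma}f(v),
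\end{equation}
and one can take $c_0=4g(S)+2$ if $\cS$ is smooth over $\cO$.
\item[3)] We have
\begin{equation}\label{eq:B}
s_p(E)\leq c\Bigl(1+\sum_{v\in\Sigma}\frac{f(v)}{\log 2f(v)}\Bigr).
\end{equation}
\item[4)] If $T\geq3$, then
\begin{equation}\label{eq:C}
s_p(E)\leq\frac{2n}{\log_qT}+c\,\frac{n\log\log T}{(\log T)^2}.
\end{equation}
\end{enumerate}
\end{thm}

Some comments are in order.
\begin{enumerate}
\item Nothing is assumed about $E[p]$, the Tamagawa numbers, or the reduction of the surface modulo $\pi$. The constants are independent of $p$. We have not tried to optimize the number $84$.
\item The ramification indices $e(v)$ are absent from \eqref{eq:A} and \eqref{eq:B}. These bounds can therefore stay constant while the conductor grows.
\item A curve defined over $\F_q(S)$ may be regarded as a curve over $\F_q((u))(S)$, and then $T=n$. So \eqref{eq:C} contains the finite field case of \eqref{eq:Sil}.
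\item We bound cocycles by generating a tame Galois group along the resolution graph of $\Gamma$. This idea goes back to Mumford \cite{Mum} and to Grothendieck and Murre \cite{GM}. The logarithms come from the explicit formula, used as in \cite{Bru}. Ellenberg \cite{Ell} studied $p^\infty$-Selmer groups through fundamental groups, and ranks of complex elliptic threefolds are related to singularities of the discriminant in \cite{CL}. The main new ingredient is Lemma~\ref{lem:run}. It uses the $j$-map to show that a branch of $\Gamma$ contributes a bounded amount, however singular it is.
\end{enumerate}

\subsection{Applications over number fields}

By part 1), the bounds above apply to a number field $k$ through any completion $k_\mathfrak{p}$ with $\mathfrak{p}\nmid6$. When $S=\PP^1$, we write $\Disc(\Sigma)$ for the discriminant of a squarefree binary form that defines $\Sigma$ and is primitive at $\mathfrak{p}$.

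\begin{thm}\label{thm:Sil}
Let $k$ be a number field, let $\mathfrak{p}\nmid6$ be a prime of $k$, and let $\varepsilon>0$. Put $N=\deg(\mathfrak{f}_E)$. Assume that $N\geq2$ and that one of the following holds:
\begin{enumerate}
\item[(i)] the fields $k_v$, for $v\in\Sigma$, have altogether at most $N^{1-\varepsilon}$ primes above $\mathfrak{p}$;
\item[(ii)] $S=\PP^1$ and $\ord_\mathfrak{p}\Disc(\Sigma)\leq N^{2-\varepsilon}$.
\end{enumerate}
Then $\rk_\Z E(K)\ll N/\log N$, with an implied constant depending only on $k$, $S$, $\mathfrak{p}$ and $\varepsilon$.
\end{thm}

For comparison, the singular fibers remain distinct modulo $\mathfrak{p}$ exactly when $\ord_\mathfrak{p}\Disc(\Sigma)=0$. Neither (i) nor (ii) restricts the height of the coefficients of $E$.

\begin{exm}
Let $P_1,\dots,P_h\in\Z[t]$ be Eisenstein polynomials at the same prime $\ell\geq5$, of arbitrary degrees. By \eqref{eq:A}, every non-constant elliptic curve over $\Q(t)$ with good reduction away from $\infty$ and the zeros of the $P_i$ has rank at most $84h+86$.
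\end{exm}

Our second application concerns towers. Ranks in abelian towers are studied in \cite{Sil,Ell}. Dolce and Tropeano \cite{DT} recently proved that the rank of a non-isotrivial elliptic curve over $\mathbb{C}(t)$ is bounded in every tower whose Galois closures have bounded genus. Over a number field, we can treat towers such as the one obtained by iterating $t^5+1$, with no condition on the Galois closures.

\begin{thm}\label{thm:tower}
Let $k$ be a number field, and let $\mathfrak{p}$ be a prime above $\ell\geq5$. Let $\phi\in k[t]$ be monic and $\mathfrak{p}$-integral, and congruent modulo $\mathfrak{p}$ to $t^{\ell^a}$ plus a constant, for some $a\geq1$. Define fields $k(t_0)\subset k(t_1)\subset\cdots$ by $t_{m-1}=\phi(t_m)$, and let $E$ be a non-isotrivial elliptic curve over $k(t_0)$. Then $\rk_\Z E(k(t_m))=O(m)$. If no finite point of bad reduction of $E$ is periodic under $\phi$, then $\rk_\Z E(k(t_m))$ is bounded.
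\end{thm}

\subsection{Sharpness}

One would like to replace $T$ by $n$ in \eqref{eq:C}, since this would give Silverman's conjecture in full. This is impossible in the generality of Theorem~\ref{thm:main}, even for the rank itself.

\begin{thm}\label{thm:sharp}
There is a power $q$ of $5$ such that the following hold for $k=\F_q((u))$ and $\cS=\PP^1_\cO$.
\begin{enumerate}
\item[1)] For every $h\geq1$, there is a non-isotrivial elliptic curve over $k(t)$ with
$$
\rk_\Z E(k(t))=\deg(\mathfrak{f}_E)-4=2\cdot5^h-2.
$$
\item[2)] For all $h,m\geq1$, there is a non-constant elliptic curve over $k(t)$ with $n=5^hq^m+1$ such that, as $h$ and $m$ tend to infinity independently,
$$
T\sim q^m\qquad\text{and}\qquad\rk_\Z E(k(t))\sim\frac{2n}{\log_qT}.
$$
There are also non-isotrivial curves with $n=2\cdot5^hq^m+1$, $T\sim q^m$, and rank at least $(1-o(1))\,n/\log_qT$.
\end{enumerate}
\end{thm}

Thus the geometric bound is attained over a fixed local field for arbitrarily large conductors, so \eqref{eq:Sil} is false over that field. Part 1) also shows that the linear dependence on $\#\Sigma$ in \eqref{eq:A} and \eqref{eq:B} is necessary. By part 2), the main term of \eqref{eq:C} is attained with $\log T/\log n$ tending to any prescribed number in $[0,1]$. The construction uses Artin--Schreier extensions, which Pries and Ulmer \cite{PU} used to produce large ranks over finite fields.

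\begin{rmq}
We do not prove Silverman's conjecture in general. By Theorem~\ref{thm:Sil}, a sequence of curves over $k(t)$ violating it must satisfy $\ord_\mathfrak{p}\Disc(\Sigma)\geq N^{2-o(1)}$, and must have $N^{1-o(1)}$ places of bad reduction over $k_\mathfrak{p}$, for every fixed prime $\mathfrak{p}\nmid6$.
\end{rmq}

\section{Proofs}

Cocycles are continuous, and generation of profinite groups is meant topologically.

\subsection{Proof of Theorem~\ref{thm:main}, 1)}

By the Lang--N\'eron theorem, $E(\overline{k}(S))$ is finitely generated. The Kummer map embeds $E(K)\otimes\Q_p$ in $H^1(K,V)$. Its image lies in $\Sel(V)$, because the points of $E$ over the strict henselization at $v$ have a $p$-divisible subgroup of finite index. Hence $\rk_\Z E(K)\leq s_p(E)$.

The geometric Galois group of $K$ has no nonzero invariants in $V$, so restriction to it is injective on $H^1(K,V)$. It follows that $H^1(K,V)\to H^1(k'(S),V)$ is injective for every extension $k'/k$. This map respects the conditions on inertia, so $s_p(E)$ does not decrease. Over $\overline{k}$, the space $\Sel(V)$ is the first cohomology group of $S$ with coefficients in the direct image of $V$. Its dimension is at most $4g(S)-4+\deg(\mathfrak{f}_E)$ by the Grothendieck--Ogg--Shafarevich formula.

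Finally, suppose that $k$ is perfect, and let $\Lambda$ be the inverse image of $\Sel(V)$ in $H^1(K,T_pE)$. This $\Z_p$-module is $p$-adically separated, has finite torsion and has rank $s_p(E)$, so $s_p(E)\leq\dim\Lambda/p\Lambda$. It is saturated in $H^1(K,T_pE)$, so $\Lambda/p\Lambda$ embeds in $H^1(K,E[p])$.

Restriction to $I_v$ sends $\Lambda$ into the Galois invariants of $H^1(I_v,T_pE)_{\mathrm{tors}}$, that is, into $\Phi_v(k_v)[p^\infty]$. The image of $\Lambda/p\Lambda$ in $H^1(I_v,E[p])$ therefore has dimension at most $\dim\Phi_v(k_v)[p]$. This number equals $\dim H^0(k_v,\Phi_v/p\Phi_v)$ by \cite[Lemma~2.1]{GL}. The classes in $H^1(K,E[p])$ that vanish on every $I_v$ form the group $H^1(S,\E[p])$, and the last assertion follows. \qed

\subsection{Cocycles on a regular model}

Until the end of \S\ref{sub:C}, the field $k$ is local and $\ell\nmid6p$.

On $\cS$, and on any surface obtained from it by blowing up closed points, we write $\Gamma$ for the closure of $\Sigma$, and $D$ for the union of $\Gamma$ and the reduced special fiber. A \emph{vertical curve} is an irreducible component of the special fiber. A closed point is \emph{free} if it lies on exactly one vertical curve, and is a \emph{node} otherwise. It is \emph{singular} if $D$ does not have strict normal crossings there.

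Repeatedly blowing up singular points leads to a model $\cS^*$ with no singular points \cite[\S9.2]{Liu}. We only consider models lying between $\cS$ and $\cS^*$, and we give a curve and its strict transforms the same name. For a vertical curve $Y$, the \emph{punctures} of $Y$ are the points where it meets the rest of $D$, and $Y^\circ$ is their complement in $Y$.

Fix a Weierstrass equation for $E$, with invariants $c_4$, $\Delta$ and $j=c_4^3/\Delta$. For a component $Y$ of $D$, put
$$
\theta(Y)=\min(\ord_Yc_4^3,\ \ord_Y\Delta)\in\Z/12\Z,
$$
and let $\delta(Y)$ be the order of this element. Since $\ell\geq5$, the usual description of the reduction of $E$ along $Y$ applies:
\begin{itemize}
\item inertia acts tamely on $V$, and the eigenvalues of a generator are roots of unity of order $\delta(Y)$;
\item the image of inertia is infinite if and only if $Y$ is a pole of $j$;
\item $E$ has good or multiplicative reduction if $\delta(Y)=1$.
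\end{itemize}

Let $L$ be the compositum of the finite Galois extensions of $K$ that are unramified on $S\setminus\Sigma$ and whose inertia groups along all components of $D\subset\cS^*$ have order prime to $\ell$. Put $G=\Gal(L/K)$.

Let $Z$ be the space of cocycles whose class lies in $\Sel(V)$, so that $\dim Z=s_p(E)+2$. An element of $Z$ defines a Galois representation in $V\rtimes\GL(V)$ which is unramified on $S\setminus\Sigma$. Along a component of $D$, the image of inertia has a unipotent, hence pro-$p$, subgroup of index dividing $12$. So the representation factors through $G$, and $Z\subset Z^1(G,V)$.

For a vertical curve $Y$ and a closed point $z\in Y$, choose lifts $\tilde z\in\tilde Y$ to the normalization of the model in $L$. We denote their decomposition groups by $G_z$ and $G_Y$, and their inertia groups by $I_z$ and $I_Y$. As $Y$ is normal, $G_Y$ acts transitively on the points of $\tilde Y$ above $z$. In particular, the pair $(\tilde z,\tilde Y)$ is unique up to conjugation.

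\begin{lem}\label{lem:abh}
\begin{enumerate}
\item[1)] If $z$ is not singular, then $G_z\subset G_Y$.
\item[2)] The group $G_Y/I_Y$ is a quotient of the tame fundamental group of $Y^\circ$.
\item[3)] The action on the roots of $\pi$ of order prime to $\ell$ identifies $I_Y$ with $(\ord_Y\pi)\prod_{r\neq\ell}\Z_r(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $z$ is not singular. Let $R$ be the strictly henselian local ring at $z$, with parameters $x,y$ such that $Y=\{x=0\}$ and $D\subset\{xy=0\}$. By Abhyankar's lemma \cite[Theorem~2.3.2]{GM}, each finite subextension of $L$ splits over the fraction field of $R[x^{1/m},y^{1/m}]$ for some $m$ prime to $\ell$. The root $y^{1/m}$ is not needed if $z\in Y^\circ$. This ring has a single prime above $(x)$, which gives 1). Reducing modulo that prime at every point of $Y\subset\cS^*$ gives 2).

For 3), note that $I_Y$ is a quotient of $\prod_{r\neq\ell}\Z_r(1)$. On the latter group, the Kummer character of $\pi$ is multiplication by $\ord_Y\pi$, which is injective.
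\end{proof}

We recall from \cite[XIII, Corollaire~2.12]{SGA1} that the geometric tame fundamental group of a curve of genus $g$ with $b$ punctures has $2g+b$ generators. When $g=0$, they can be taken to be generators of inertia groups at the punctures, with product $1$. Adding a Frobenius element and a generator of $I_Y$, we obtain
\begin{equation}\label{eq:trivial}
\dim Z^1(G_Y,V)\leq2(2+2g+b),
\end{equation}
where $g$ and $b$ refer to one geometric component of $Y^\circ$.

We now define
$$
\rho(Y,z)=\dim\{\xi|_{G_z}\ :\ \xi\in Z,\ \xi|_{G_Y}=0\}.
$$
This number does not depend on the lifts, since $Z$ is stable under conjugation. By Lemma~\ref{lem:abh}, it is zero unless $z$ is singular.

\begin{lem}\label{lem:glue}
\begin{enumerate}
\item[1)] Let $\mu$ be the number of nodes of $\cS$. For each closed point $z\in\cS$, choose a vertical curve $Y_z$ through $z$. Then
$$
s_p(E)+2\leq2\mu+\sum_{Y\subset\cS}\dim Z^1(G_Y,V)+\sum_{z\in\cS}\rho(Y_z,z).
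$$
\item[2)] Let $z\in Y$ be a singular point of some model. Let $F$ be the exceptional curve of its blow-up, and put $z_0=F\cap Y$. Define
$$
\beta(F)=\dim\{\xi|_{G_F}\ :\ \xi\in Z,\ \xi|_{G_{z_0}}=0\}.
$$
Then
$$
\rho(Y,z)\leq\rho(Y,z_0)+\beta(F)+\sum_{w\in F,\ w\neq z_0}\rho(F,w).
$$
Moreover $\beta(F)\leq2\max(b-1,0)$, where $b$ is the total degree, over the residue field $\kappa(z)$, of the punctures of $F$ other than $z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Choose a lift $\tilde Y$ of each vertical curve, and a lift $\tilde z\in\tilde Y_z$ of each closed point. For each node $z\in Y_z\cap Y'$, choose $g_z\in G$ with $g_z\tilde z\in\tilde Y'$. Let $H$ be the subgroup generated by the $G_Y$, the $G_z$ and the $g_z$.

We claim that $H=G$. It is enough to check this after replacing $L$ by a finite Galois subextension. Every point of a chosen curve $\tilde Y$ above $z$ lies in $H\tilde z$. So if $\tilde Y$ meets a translate $g\tilde Y'$ of a chosen curve above $z$, then $h\tilde z=gh'\tilde z$ for some $h,h'\in H$, and $g\in hG_zh'^{-1}\subset H$. The normalization of $\cS$ is integral and proper over $\cO$, so its special fiber is connected. This fiber is the union of the translates of the chosen curves, and the claim follows.

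Now require $\xi\in Z$ to vanish first on the $G_Y$, then on the $G_z$, and finally at the $g_z$. This forces $\xi=0$, and the number of linear conditions imposed is at most the stated sum.

2) Choose $\tilde z_0$ above $\tilde z$ on the strict transform of $\tilde Y$, then a lift $\tilde F$ through $\tilde z_0$, then lifts $\tilde w\in\tilde F$ of the other closed points of $F$. At each finite level, the fiber of the normalized blow-up above $\tilde z$ is connected, by Zariski's connectedness theorem. The argument of 1) then shows that $G_z$ is generated by $G_F$ and the $G_w$ for $w\in F$. Starting from a cocycle that vanishes on $G_Y$, we impose vanishing on $G_{z_0}$, then on $G_F$, then on the remaining $G_w$. This gives the first inequality.

The curve $F$ is a projective line over $\kappa(z)$, and $z_0$ is a rational point of it. The group $G_F\cap G_{z_0}$ contains $I_F$, and its image in $G_F/I_F$ contains a decomposition group at $z_0$. Hence $G_F$ is generated by $G_F\cap G_{z_0}$ and lifts of $b$ inertia generators, any one of which can be omitted. This gives the second inequality.
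\end{proof}

The next lemma is a version of Brumer's estimate.

\begin{lem}\label{lem:explicit}
Let $Y$ be a vertical curve, regarded as a curve over a finite field $\F_Q\subset H^0(Y,\cO_Y)$. Let $b$ be the total degree of its punctures over $\F_Q$. Then, for every integer $h\geq1$,
$$
\dim Z^1(G_Y,V)\leq\frac bh+O(Q^h).
$$
Moreover, if $b\geq1$, then $\dim Z^1(G_Y,V)\ll b\min(1,\log Q/\log2b)$. The implied constants depend only on the Betti numbers of $\overline Y=Y\otimes_{\F_Q}\overline{\F}_Q$.
\end{lem}

\begin{proof}
Put $W=V^{I_Y}$. This is a tame lisse sheaf on $Y^\circ$; let $W_*$ be its direct image on $Y$. Since $I_Y$ is procyclic, the inflation-restriction and Hochschild--Serre sequences give
$$
\dim Z^1(G_Y,V)\leq\dim H^1(\overline{Y}{}^\circ,W)^{\mathrm{Frob}}+O(1).
$$
We use the exact sequence
$$
0\longrightarrow H^1(\overline Y,W_*)\longrightarrow H^1(\overline{Y}{}^\circ,W)\longrightarrow\bigoplus_yW_{y}(-1),
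$$
where $y$ runs over the geometric punctures and $W_y$ denotes the coinvariants of local monodromy at $y$. If $W$ is pure of weight $w$, then the first term is pure of weight $w+1$ \cite[Th\'eor\`eme~3.2.3]{Del}.

If $\delta(Y)>1$, then $W=0$. If the reduction along $Y$ is multiplicative, then $W$ has rank one and weight $-2$. The first term then has no Frobenius invariants, and each closed puncture contributes at most one to the invariants of the last term. The number of closed punctures is at most $b/h+O(Q^h)$, since $Y$ has $O(Q^h)$ points of degree at most $h$.

If the reduction is good, then $W$ is the Tate module of an elliptic curve over the function field of $Y$, and has weight $-1$. The last term has positive weights. The first term has dimension $B\leq2b+O(1)$ by tameness, and its Frobenius eigenvalues $\alpha$ have absolute value $1$. The trace formula gives $\sum_\alpha\alpha^i=O(Q^{i/2})$ for $i\geq1$. So the multiplicity of the eigenvalue $1$ is at most
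$$
\frac1{(2h)^2}\sum_\alpha\bigl|1+\alpha+\dots+\alpha^{2h-1}\bigr|^2=\frac B{2h}+O(Q^h).
$$
This proves the first assertion.

The second follows from \eqref{eq:trivial} and, when $b\geq Q^2$, from the first assertion with $h=\lfloor\frac12\log_Qb\rfloor$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, 2) and 3)}

We group the blow-ups into steps. The \emph{step} at a singular point $z$ consists in blowing up $z$, and then blowing up the nodes above $z$ that lie on $\Gamma$ until none is left. Each curve created is a projective line over $\kappa(z)$, and carries at most two nodes, both rational. The points of $\Gamma$ above $z$ are now free. We call them the \emph{children} of $z$.

This defines a finite forest. Its roots are the closed points of $\Gamma\subset\cS$. Its leaves correspond bijectively to the places $v\in\Sigma$, and the leaf $w$ attached to $v$ has $f(w)=f(v)$, because $\Gamma$ is regular at $w$. We put $d(w)=f(w)/f(z)$ if $w$ is a child of $z$, and $d(w)=f(w)$ if $w$ is a root.

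For a free point $w$ on a vertical curve $Y$, we abbreviate $\rho(Y,w)$ to $\rho(w)$. Applying Lemma~\ref{lem:glue} to each blow-up of the step at $z$, we find
\begin{equation}\label{eq:step}
\rho(Y,z)\leq\sum_F\beta(F)+\sum_{w\text{ child of }z}\rho(w),
\qquad
\beta(F)\leq2\sum_{\substack{w\text{ child of }z\\ w\in F}}d(w),
\end{equation}
where $F$ runs over the curves created in the step.

Call a singular point $z$ \emph{simple} if it is free and has exactly one child $z'$, with $d(z')=1$. Let $Y$ and $Y'$ be the vertical curves through $z$ and $z'$. The curves created in the step at $z$ form a chain attached to $Y$. Its far end is the exceptional curve $X$ of the first blow-up, and $Y'$ is one of its members. The curves of the chain beyond $Y'$ form the \emph{tail}, which is empty if $Y'=X$. We have $\ord_X\pi=\ord_Y\pi$, and we put $e=\ord_{Y'}\pi/\ord_Y\pi$. This is a positive integer.

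\begin{lem}\label{lem:simple}
Let $z$ be a simple point.
\begin{enumerate}
\item[1)] Either $Y'$ and all the curves of the tail are poles of $j$, or none of them is.
\item[2)] We have $\delta(Y')=\delta(X)/\gcd(e,\delta(X))$.
\item[3)] We have $\rho(z)\leq\rho(z')+2$. If $\gcd(e,\delta(X))=1$, then $\rho(z)\leq\rho(z')$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:step}, $\rho(z)\leq\rho(z')+\beta(Y')$ and $\beta(Y')\leq2$. If $Y'=X$, then $e=1$, and $\beta(Y')=0$ by Lemma~\ref{lem:glue} with $b=1$. So we may assume that $Y'\neq X$.

Let $Y'=C_0,C_1,\dots,C_s=X$ be the successive curves of the chain from $Y'$ on, and put $w_i=C_{i-1}\cap C_i$. Given a lift of the pair $w_1\in C_0$, lift the other curves and points one after another so that the incidences are preserved.

For $0<i<s$, the curve $C_i^\circ$ is a multiplicative group, so its geometrically connected tame covers are totally ramified at both punctures. By Lemma~\ref{lem:abh}, both $I_{w_i}$ and $I_{w_{i+1}}$ are then equal to the subgroup of $G_{C_i}$ that acts trivially on $\overline{\F}_q$. The curve $X^\circ$ is an affine line, which has trivial geometric tame fundamental group, so $I_{w_s}=I_X$. Thus $I_{w_i}=I_X$ for all $i$, and this group contains every $I_{C_i}$.

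Let $\tau$ be a generator of $I_X$. By Lemma~\ref{lem:abh}, 3), each $I_{C_i}$ has finite index in $I_X$, and $I_{Y'}$ is generated by $\tau^e$. This proves 1) and 2).

In the recursion leading to \eqref{eq:step}, the distinguished node $z_0$ of each new curve is the one on the side of $Y$. The other punctures of $Y'$ are therefore $z'$ and $w_1$. Omitting the inertia generator at $z'$, we see that $G_{Y'}$ is generated by $G_{Y'}\cap G_{z_0}$ and $I_{w_1}$, for a suitable lift of $w_1$. As above, $I_{w_1}$ is generated by $\tau$. A cocycle $\xi$ that vanishes on $G_{z_0}\supset I_{Y'}$ satisfies
$$
0=\xi(\tau^e)=(1+\tau+\dots+\tau^{e-1})\,\xi(\tau).
$$
If $e$ is prime to $\delta(X)$, the operator on the right is invertible on $V$. Then $\xi(\tau)=0$, and so $\beta(Y')=0$.
\end{proof}

\begin{lem}\label{lem:j}
The function $j$ defines a morphism $\cS^*\to\PP^1_\cO$.
\end{lem}

\begin{proof}
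Let $z\in\cS^*$ be a closed point. In the notation of the proof of Lemma~\ref{lem:abh}, the $2$-torsion of $E$ is rational over the fraction field of a regular local ring $R'=R[x^{1/m},y^{1/m}]$. Let $\lambda$ be a Legendre parameter for $E$. Both $\lambda$ and $1-\lambda$ are units away from $D$. Hence each of them is a unit of $R'$ times a Laurent monomial in $x^{1/m}$ and $y^{1/m}$.

Write $\lambda=a/b$ with $a,b\in R'$ coprime. Suppose that neither is a unit. Then, up to units, one is a positive power of $x^{1/m}$ and the other is a positive power of $y^{1/m}$. So $b-a$ is a non-unit divisible by neither parameter, which contradicts the form of $1-\lambda$.

Thus $\lambda$ or $1/\lambda$ lies in $R'$. Since $2$ is invertible, $j$ or $1/j$ lies in $R'\cap K=\cO_{\cS^*,z}$.
\end{proof}

\begin{lem}\label{lem:run}
Let $z_1,\dots,z_t$ be simple points, and suppose that $z_{i+1}$ is the child of $z_i$ for $1\leq i\leq t$. Then $\rho(z_1)\leq\rho(z_{t+1})+40$.
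\end{lem}

\begin{proof}
Write $Y_i$, $X_i$ and $e_i$ for the data $Y$, $X$ and $e$ attached to $z_i$, and let $Y_{t+1}$ be the vertical curve through $z_{t+1}$. By Lemma~\ref{lem:simple}, it suffices to show that $\gcd(e_i,\delta(X_i))>1$ for at most $20$ indices $i$.

In the dual graph of $D\subset\cS^*$, the curves created in these $t$ steps form a path together with the tails. The path starts next to $Y_1$ and ends with $Y_{t+1}$. These curves meet the rest of $D$ only at the two ends of the path.

\smallskip
\emph{The function $j$ is non-constant on at most two of these curves.} Let $J=j^*(\infty)$. This is an effective divisor supported on $D$. For a vertical curve $F$ we have $J\cdot F\geq0$. If $j$ is non-constant on $F$, then $F$ meets $J$ and is not contained in it. By Lemma~\ref{lem:simple}, 1), this does not happen on a tail.

Suppose that it happens for three curves of the path. A connected component $J_0$ of $J$ that meets the middle one lies between the other two. So $J_0$ consists of exceptional curves of $\cS^*\to\cS$, and $J_0^2<0$. But $J_0^2=J\cdot J_0\geq0$, a contradiction.

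After discarding at most two indices, we are left with at most three intervals of indices such that $j$ is constant on every curve created in the corresponding steps. Fix one such interval. We shall show that it contains at most six indices with $\gcd(e_i,\delta(X_i))>1$. Since $2+3\cdot6=20$, this will finish the proof.

\smallskip
\emph{A function that computes $\theta$.} The morphism $j$ contracts finitely many vertical curves of $\cS^*$ to closed points of $\PP^1_{\F_q}$. Choose a monic polynomial $P$ over $\cO$, of degree congruent to $1$ modulo $12$, whose reduction vanishes at none of these points. The divisor of zeros of $P(j)$ on $\cS^*$ is horizontal, and is disjoint from the contracted curves. Hence
$$
\ord_F\bigl(\Delta P(j)\bigr)\equiv\ord_F\Delta+\min(0,\ord_Fj)\equiv\theta(F)\pmod{12}
$$
for every vertical curve $F$.

Let $\Xi$ be the horizontal part of the divisor of $\Delta P(j)$, with its coefficients reduced modulo $12$ to lie in $\{0,\dots,11\}$. It is supported on $\Gamma$ and the zeros of $P(j)$. Since $Y_i$ is the only vertical curve through $z_i$, we have
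$$
\theta(X_i)\equiv\theta(Y_i)+\mult_{z_i}\Xi\pmod{12}.
$$
Put $n_i=(\Xi\cdot Y_i)_{z_i}$. For $i$ in our interval, the strict transform of $\Xi$ after the step at $z_i$ meets the fiber above $z_i$ at most in the rational point $z_{i+1}$. Apply the projection formula to the pull-backs of $Y_i$ and of the first exceptional divisor $X_i$. This shows that $n_i=e_in_{i+1}$, and that $\mult_{z_i}\Xi$ is a multiple of $n_{i+1}$. Therefore
\begin{equation}\label{eq:cong}
n_i=e_in_{i+1},\qquad\theta(X_i)\equiv\theta(Y_i)\pmod{\gcd(12,n_{i+1})}.
\end{equation}

\smallskip
\emph{Counting indices.} Let $(r,a)$ be $(2,2)$ or $(3,1)$. Let $i_1<\dots<i_h$ be the indices of the interval for which $r$ divides $\gcd(e_i,\delta(X_i))$, and suppose that $h>a$.

Let $i\leq i_{h-a}$ belong to the interval. By \eqref{eq:cong}, $n_{i+1}$ is divisible by $e_{i_{h-a+1}}\cdots e_{i_h}$, hence by $r^a$. It follows that $\ord_r\delta(X_i)=\ord_r\delta(Y_i)$. By Lemma~\ref{lem:simple}, 2), we get $\ord_r\delta(Y_{i+1})\leq\ord_r\delta(Y_i)$, with strict inequality for $i=i_1,\dots,i_{h-a}$. These valuations lie between $0$ and $a$, so $h\leq2a$. The two primes together thus account for at most $4+2=6$ indices.
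\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, 2) and 3)]
Let $\mathcal{I}$ be the set consisting of the roots and the children of non-simple singular points. Every maximal sequence of successive simple points begins at an element of $\mathcal{I}$. Combining Lemma~\ref{lem:glue}, \eqref{eq:step} and Lemma~\ref{lem:run}, we obtain
\begin{equation}\label{eq:master}
s_p(E)+2\leq2\mu+\sum_{Y\subset\cS}\dim Z^1(G_Y,V)+\sum_F\beta(F)+40\,\#\mathcal{I},
\end{equation}
where $F$ runs over the curves created in the steps at non-simple points.

For a singular point $z$ of the forest, let $b_z$ be the sum of $d(w)$ over its children. Telescoping gives
$$
\sum_{v\in\Sigma}f(v)=\sum_{z\text{ root}}f(z)+\sum_{z\text{ singular}}f(z)(b_z-1).
$$
If $z$ is not simple, then either $b_z\geq2$, in which case $b_z\leq2(b_z-1)$, or $b_z=1$ and $z$ is a node of $\cS$. Hence
$$
\sum_{w\in\mathcal{I}}d(w)\leq\mu+2\sum_{v\in\Sigma}f(v).
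$$
By \eqref{eq:trivial} and \eqref{eq:step}, the right-hand side of \eqref{eq:master} is at most $42\sum_{w\in\mathcal{I}}d(w)$ plus a constant depending on $\cS$. If $\cS$ is smooth, then $\mu=0$ and this constant is $4+4g(S)$. This proves 2).

For 3), put $\psi(f)=f/\log2f$, so that $\psi(f)\geq1$ for $f\geq1$. Let $F$ be created in the step at $z$. If $F$ contains no child of $z$, then $\beta(F)=0$. Otherwise, Lemma~\ref{lem:explicit} with $Q=q^{f(z)}$ gives
$$
\beta(F)\ll\sum_{\substack{w\text{ child of }z\\ w\in F}}d(w)\min\Bigl(1,\frac{f(z)}{\log2d(w)}\Bigr).
$$
The term indexed by $w$ is at most $1$ if $d(w)=1$. It is always at most $2\psi(f(w))$, because $\log2f(w)\leq f(z)+\log2d(w)$. The curves $Y\subset\cS$ are treated in the same way, up to an error $O(1)$, with $Q=q$ and with the roots in place of the children.

An element $w\in\mathcal{I}$ with $d(w)=1$ is a root, has a sibling, or is the only child of a node of $\cS$. Since the forest has $\#\Sigma$ leaves, there are at most $2\#\Sigma+\mu$ such elements. So \eqref{eq:master} yields
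$$
s_p(E)\ll1+\#\Sigma+\sum_{d(w)\geq2}\psi(f(w)).
$$

Consider the points $w$ with $d(w)\geq2$ on the path from a root to the leaf $v$. Their degrees $f(w)$ at least double each time, and are at most $f(v)$. Separating those with $f(w)\leq\sqrt{f(v)}$ from the others, we see that they contribute $O(\psi(f(v)))$. Summing over $v$ proves 3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, 4)}\label{sub:C}

\begin{lem}\label{lem:mult}
Let $z$ be a point of $\Gamma\cap Y$ on some model. Let $m_z$ be the multiplicity of $\Gamma$ at $z$, and put $i_z=(\Gamma\cdot Y)_z$. Then $\rho(Y,z)\leq2m_z$. If $z$ is free, then also $\rho(Y,z)\leq2(i_z-1)$.
\end{lem}

\begin{proof}
We use induction on the number of blow-ups needed above $z$. If $z$ is not singular, then $\rho(Y,z)=0$.

Otherwise, apply Lemma~\ref{lem:glue}, 2). For $w\in F$, put $i_w=(\Gamma\cdot F)_w$ and $d(w)=[\kappa(w):\kappa(z)]$, so that $m_z=\sum_wd(w)i_w$. By induction, a node $w$ of $F$ contributes at most $2m_w\leq2i_w$. The term $\beta(F)$ is at most the sum of $2d(w)$ over the free points $w\in\Gamma\cap F$. For each of these points, induction gives
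$$
2d(w)+\rho(F,w)\leq2d(w)+2(i_w-1)\leq2d(w)i_w.
$$
Hence $\rho(Y,z)\leq2m_z$.

Now let $z$ be free. If $z_0\in\Gamma$, then $i_z>m_z$, and we are done. If $z_0\notin\Gamma$, then the punctures of $F$ other than $z_0$ are exactly the free points of $\Gamma\cap F$, and there is at least one. The bound for $\beta(F)$ then improves by $2$, so $\rho(Y,z)\leq2(m_z-1)\leq2(i_z-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, 4)]
For bounded $T$, the assertion follows from part 1) after enlarging $c$. So we may assume that
$$
h=\bigl\lfloor\log_q\bigl(T/(\log T)^4\bigr)\bigr\rfloor
$$
is positive and exceeds the degree of every node of $\cS$. Lemmas~\ref{lem:glue} and~\ref{lem:explicit} give
$$
s_p(E)\leq O(q^h)+\sum_z\Bigl(\frac{f(z)}h+\rho(Y_z,z)\Bigr),
$$
where $z$ runs over the closed points of $\Gamma\subset\cS$.

If $f(z)>h$, then $z$ is free, and its term is at most $2f(z)i_z/h$ by Lemma~\ref{lem:mult}. The intersection number of $\Gamma$ with the special fiber is $n$, so $\sum_zf(z)i_z\leq n$. These terms therefore add up to at most $2n/h$.

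There are $O(q^h)$ points with $f(z)\leq h$, and each contributes at most $3+2(m_z-1)$. By the definition of $T$, we have $\sum_z(m_z-1)^2\leq n^2/T$. The Cauchy--Schwarz inequality and the bound $T\leq n$ now give
$$
s_p(E)\leq\frac{2n}h+O\Bigl(q^h+n\sqrt{q^h/T}\Bigr)=\frac{2n}h+O\Bigl(\frac n{(\log T)^2}\Bigr).
$$
Since $h=\log_qT+O(\log\log T)$, this is \eqref{eq:C}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Sil} and~\ref{thm:tower}}

\begin{proof}[Proof of Theorem~\ref{thm:Sil}]
We apply Theorem~\ref{thm:main} over $k_\mathfrak{p}$, with $p=2$.

In case (i), there are at most $N^{1-\varepsilon}$ places of bad reduction over $k_\mathfrak{p}$. Those with $f(v)\leq N^{\varepsilon/2}$ contribute $O(N^{1-\varepsilon/2})$ to the sum in \eqref{eq:B}. The others contribute at most $2N/(\varepsilon\log N)$.

In case (ii), take $\cS=\PP^1_\cO$. The coordinate ring of $\Gamma$ is an $\cO$-order with discriminant $\Disc(\Sigma)$. Blowing up $z$ replaces it by a larger order, in which it has colength $f(z)m_z(m_z-1)/2$. Hence
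$$
\sum_zf(z)m_z(m_z-1)\leq\ord_\mathfrak{p}\Disc(\Sigma).
$$
So $T\gg N^{\min(\varepsilon,1)}$, and we conclude by \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
The valuation argument below is the one used by Jones and Levy \cite{JL} to prove eventual stability. Replace $k$ by a finite extension of $k_\mathfrak{p}$ over which the points of bad reduction of $E$ are rational. For $\alpha\in k$, let $\sigma_m(\alpha)$ be the sum of the residue degrees of the places of $k(t_m)$ above $t_0=\alpha$. This sequence is non-decreasing. There is a single place above $\infty$, and it is rational. By \eqref{eq:A}, it suffices to show that $\sigma_m(\alpha)$ is bounded if $\alpha$ is not periodic, and is $O(m)$ if it is.

Consider a monic polynomial whose roots are nonzero and all have valuation of the same nonzero sign. The norm of a root has valuation a nonzero multiple of the residue degree of the field it generates. So the sum of the residue degrees of the irreducible factors is at most the absolute value of the valuation of the constant term. If $\ord\alpha<0$, this applies to $\phi^m(t)-\alpha$, and gives $\sigma_m(\alpha)\leq|\ord\alpha|$.

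Let $\alpha\in\cO$ be non-periodic. Since $\phi$ permutes the residue field, we have $\phi^h(\alpha)\equiv\alpha\pmod\pi$ for some $h\geq1$. The map $\phi$ strictly contracts distances within each residue class. Hence $\phi^{hm}(\alpha)-\alpha$ has the same finite valuation $b$ for all $m\geq1$. The polynomial $\phi^{hm}(t+\alpha)-\alpha$ reduces to a power of $t$, so $\sigma_{hm}(\alpha)\leq b$.

Finally, let $\alpha$ be periodic. Enlarge $k$ so that it contains the finitely many non-periodic points $\alpha'$ that $\phi$ maps into the cycle of $\alpha$. The set $\phi^{-m}(\alpha)$ is contained in the union of this cycle and the sets $\phi^{-i}(\alpha')$ with $i<m$. Hence $\sigma_m(\alpha)=O(m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

In characteristic $5$, the equation $y^2=x^3+s^5-s$ defines a rational elliptic surface with six singular fibers, all of type $\mathrm{II}$. By the Shioda--Tate formula, its geometric Mordell--Weil rank is $8$. Choose a power $q$ of $25$ such that all its sections are defined over $\F_q$. Put $k=\F_q((u))$ and $k_m=\F_{q^m}((u))$.

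\begin{lem}\label{lem:eight}
Let $\epsilon\in\{0,1\}$, and let $b\in k_m$ be a sixth power of negative valuation. Then the curve $y^2=x^3+\epsilon x+b(s^5-s)$ has rank at least $8$ over $k_m(s)$.
\end{lem}

\begin{proof}
After rescaling $x$ and $y$, the equation becomes $y^2=x^3+\eta x+s^5-s$ with $\eta\in u\F_{q^m}[[u]]$. Its Weierstrass model over the projective line over $\F_{q^m}[[u]]$ has the smooth surface above as its special fiber. A section of the special fiber is a rational curve with normal bundle $\cO(-1)$. Its deformations are unobstructed, so it lifts to a section of the model. Lifts of independent sections are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $W\subset k_m$ be a finite $\F_5$-subspace that is stable under $\Gal(k_m/k)$, and let $M$ be an integer that is large in terms of $W$. We consider the elliptic curve over $k(t)$ given by
$$
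E:\ y^2=x^3+\epsilon x+A(t),\qquad A(t)=u^{-6M}\prod_{w\in W}(t-w).
$$
If $\epsilon=0$, its finite points of bad reduction are the elements of $W$. If $\epsilon=1$, it is non-isotrivial, and has multiplicative reduction at the $2\#W$ distinct roots of $4+27A(t)^2$. In both cases the reduction at infinity is additive, since $6\nmid\deg A$.

Let $H\subset W$ be a hyperplane, and choose $w_H\in W\setminus H$. Put
$$
a_H=\prod_{w\in w_H+H}w,\qquad s_H=a_H^{-1}\prod_{w\in H}(t-w).
$$
The polynomial $s_H$ is additive and takes the value $1$ at $w_H$. Hence
$$
A(t)=u^{-6M}a_H^5\,(s_H^5-s_H).
$$
By Lemma~\ref{lem:eight}, $E$ has rank at least $8$ over $k_m(s_H)$ whenever $a_H$ is a sixth power in $k_m$.

The group $W$ acts on $k_m(t)$ by translations. The fixed field of $H$ is $k_m(s_H)$, and that of $W$ is $k_m(A)$. Over the latter field the conductor of $E$ has degree $4$, so the rank is zero by \eqref{eq:geom}. Decomposing under $W$, we get
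\begin{equation}\label{eq:decomp}
E(k_m(t))\otimes\Q=\bigoplus_HE(k_m(s_H))\otimes\Q.
\end{equation}

Every element of $\F_5^\times$ is a sixth power in $\F_{25}$. So an element of $k_m$ is a sixth power as soon as its valuation is divisible by $6$ and its leading coefficient lies in $\F_5^\times$. Let $W_1$ be the $\F_5$-span of $u^6,u^{12},\dots,u^{6h}$.

\smallskip
1) Take $m=1$, $W=W_1$ and $\epsilon=1$. Every $a_H$ is a sixth power, and there are $(5^h-1)/4$ hyperplanes. By \eqref{eq:decomp}, the rank is at least $2\cdot5^h-2$. The conductor has degree $2\cdot5^h+2$, so equality holds in \eqref{eq:geom}.

\smallskip
2) Take $W=\F_{q^m}\oplus W_1$, and suppose that $H\not\supset W_1$. Then $w_H+H$ projects onto $\F_{q^m}$, with fibers of equal size. The product of the elements of $\F_{q^m}^\times$ is $-1$. So $a_H$ has leading coefficient in $\F_5^\times$ and valuation divisible by $6$, and is a sixth power.

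These hyperplanes are the kernels of the linear forms
$$
(x,w)\longmapsto\Tr_{\F_{q^m}/\F_5}(\gamma x)+\lambda(w),
$$
where $\gamma\in\F_{q^m}$, and $\lambda$ runs over representatives of the nonzero linear forms on $W_1$ modulo scalars. When $\gamma$ has degree $m$ over $\F_q$, the orbit of the hyperplane under $\Gal(k_m/k)$ is free. Each free orbit contributes at least $8$ to the dimension of the Galois invariants in \eqref{eq:decomp}. There are $q^m+O(q^{m/2})$ such elements $\gamma$, so
$$
\rk_\Z E(k(t))\geq8\cdot\frac{5^h-1}4\cdot\frac{q^m+O(q^{m/2})}m=(2+o(1))\,\frac{5^hq^m}m.
$$

On the other hand, $n=(1+\epsilon)5^hq^m+1$. The finite closed points of $\Gamma$ are the points of $\mathbb{A}^1_{\F_q}$ of degree dividing $m$. Since $M$ is large, each of them has multiplicity $(1+\epsilon)5^h$. The point at infinity has multiplicity $1$. Therefore
$$
T=\frac{n^2}{(1+\epsilon)^2\,5^{2h}q^m+1}\sim q^m.
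$$
For $\epsilon=1$, the rank is thus at least $(1-o(1))\,n/\log_qT$. For $\epsilon=0$, it is at least $(2-o(1))\,n/\log_qT$, and \eqref{eq:C} gives the matching upper bound.
\end{proof}

\end{document}
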